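\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}
\usepackage{cite}
\begin{document}
\begin{titlepage}

\title{The uniqueness of elastic amplitude\\ with a given inelastic overlap function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inelastic overlap function is unchanged by the replacement $S\to-S$, which interchanges absorptive and reflective scattering, and by any other change of phases of the partial $S$--matrix elements. We show that no such invariance survives Mandelstam analyticity, crossing and elastic unitarity. Two different pion--pion amplitudes can have the same overlap functions at only finitely many energies above $s=64m^2/3$. The tail of these functions at large impact parameters, known at any infinite set of such energies, fixes the whole amplitude, including its real part and the scattering mode.
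\end{abstract}
\end{titlepage}
\setcounter{page}{2}

\section*{Introduction: solutions of the unitarity equation}
For spinless particles of mass $m$, the partial amplitude $f_l(s)$ and the matrix element $S_l=1+2if_l$ obey the relation
\begin{equation}\label{unit}
\eta_l(s)=\mbox{Im}f_l(s)-|f_l(s)|^2=\tfrac14\left(1-|S_l(s)|^2\right),
\end{equation}
where $\eta_l$ is the contribution of inelastic states. As a function of the impact parameter $b=2l/\sqrt{s-4m^2}$, it is Van Hove's inelastic overlap function $h_{inel}(s,b)$ \cite{vh}.

Troshin and Tyurin \cite{tt} discussed the invariance of $h_{inel}$ under $S\to-S$ for a pure imaginary amplitude. This replacement interchanges the absorptive mode, $S>0$, and the reflective mode, $S<0$ \cite{tt07}. They left open whether the invariance has an independent physical meaning. For a complex amplitude, Eq.~(\ref{unit}) admits the larger group
\begin{equation}\label{phase}
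S_l(s)\to e^{i\phi_l(s)}S_l(s),
\end{equation}
and one should ask which of these transformations turn a scattering amplitude into another scattering amplitude.

Analyticity of a partial wave in energy leaves infinitely many of them, the Castillejo--Dalitz--Dyson (CDD) factors \cite{cdd}. For example, the replacement
\begin{equation}\label{cdd}
S_0\to\frac{k-\sqrt{4m^2-s}}{k+\sqrt{4m^2-s}}\,S_0,\qquad k>0,
\end{equation}
preserves $h_{inel}(s,0)$ at all energies and becomes $S_0\to-S_0$ when $s\to\infty$. Tourkine and Zhiboedov \cite{tz} posed the general question of whether production determines scattering. In two dimensions it does not, even with crossing imposed. In four dimensions Atkinson and Warnock \cite{aw} found a CDD ambiguity of crossing--symmetric amplitudes at fixed inelastic input. That input, however, omits the part of $\eta_l$ which crossing generates from elastic scattering.

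The closest results in the direction of uniqueness are the following. Aks \cite{aks} showed that a vanishing overlap function implies a vanishing amplitude. The amount of production which scattering requires was studied by Dragt \cite{dr}, by Martin and Roy \cite{mr} and recently in \cite{gs}. Correia, Sever and Zhiboedov \cite{csz} expressed $\eta_l$ at large $l$ through the threshold expansion of the amplitude. Martin \cite{mar} showed that the double spectral function in the elastic region fixes an amplitude obeying the Mandelstam representation. In a numerical study \cite{gltz}, a bootstrap supplied with the inelasticities of known solutions reproduced those solutions.

Here we prove that the overlap function determines the amplitude in four dimensions. The proof inverts the relation between threshold and large $l$ used in \cite{dr,csz}. No smallness of the coupling or of the real part is required.

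\section{Invariance of the overlap function and crossing}
We put $m=1$, $s+t+u=4$, and begin with the scattering of identical neutral pions. Isospin is included in Section~\ref{iso}. The amplitude $F(s,t)$ is normalized so that, for even $l$,
\begin{equation}
F_l(s)=\frac12\int_{-1}^1P_l(z)F(s,t)\,dz,\qquad z=1+\frac{2t}{s-4},
\end{equation}
and $f_l=\beta F_l$ with $\beta(s)=\sqrt{(s-4)/s}$. The assumptions are as follows.
\begin{itemize}
\item[(A)] $F$ is holomorphic in the domain $D$ where none of $s,t,u$ lies on $[4,\infty)$. It is symmetric in $s,t,u$, and $F(s^*,t^*)=F(s,t)^*$.
\item[(B)] The product $\sqrt{4-s}\sqrt{4-t}\sqrt{4-u}\,F$ extends continuously to each side of the cuts, including the thresholds and the points where two cuts meet. There is an integer $N$ such that $F=O(|s|^N)$ for $|s|\to\infty$ at each fixed $0<t<4$.
\item[(C)] $\eta_l(s)=0$ for $4<s<16$, and $\eta_l(s)\geq0$ for $s\geq16$.
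\end{itemize}
Nontrivial amplitudes of this kind were constructed by Atkinson \cite{atk}. Condition (B) allows an inverse square root singularity at threshold, so it does not exclude the sign $S_0(4)=-1$. It places no bound on the growth of $F$ at other values of $t$.

Introduce the functions
\begin{equation}\label{tau}
\tau(s)=4+\frac{64}{s-16},\qquad \cosh\zeta(s)=1+\frac{2\tau(s)}{s-4},\qquad\zeta>0.
\end{equation}
Note that $\tau$ decreases from $16$ to $4$ when $s$ grows from $64/3$ to infinity.

\medskip\noindent
{\bf Theorem.} {\it Let $F$ and $\tilde F$ be different amplitudes obeying {\rm (A)--(C)}. Then there are an integer $\nu\geq2$ and a real polynomial $P\not\equiv0$ such that at every $s>64/3$
\begin{equation}\label{main}
\eta_l(s)-\tilde\eta_l(s)=C(s)\,l^{-\nu}e^{-l\zeta(s)}\left[P(\tau(s))+o(1)\right]
\end{equation}
for even $l\to\infty$, with $C(s)>0$. In particular, the two overlap functions can coincide at only finitely many energies $s>64/3$.}

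\medskip
Thus, if a transformation (\ref{phase}) relates two amplitudes at infinitely many energies above $64/3$, the amplitudes are identical. These energies may fill an arbitrarily short interval or form a sequence going to infinity. It is even enough that at each of them $e^{l\zeta}(\eta_l-\tilde\eta_l)$ decreases faster than every power of $l$. The choice $\tilde F=0$ gives the theorem of Aks.

The proof has three steps. Section~\ref{thr} represents the absorptive part near threshold by a holomorphic function $w(s,t)$. Section~\ref{tail} derives Eq.~(\ref{main}) when $w\neq\tilde w$. Section~\ref{real} shows that $w=\tilde w$ implies $F=\tilde F$.

\section{Imaginary part of the amplitude near threshold}\label{thr}
By (A), the functions $F_l(s)$ and
\begin{equation}\label{kappa}
S_l(s)=1-2\kappa(s)F_l(s),\qquad \kappa(s)=\sqrt{(4-s)/s},
\end{equation}
are holomorphic in the plane cut along $s\leq0$ and $s\geq4$. Here $\kappa>0$ for $0<s<4$, and $\kappa(s\pm i0)=\mp i\beta(s)$ for $s>4$. The absorptive part
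\begin{equation}
A(s,t)=\frac{F(s+i0,t)-F(s-i0,t)}{2i},\qquad s>4,
\end{equation}
is holomorphic in the $t$--plane cut along $t\geq4$ and $t\leq-s$, since by (B) the limits are locally uniform.

For $|s-4|\leq1/2$ and $|t|\leq3$ we have $|u|<4$, so $\kappa F$ is holomorphic in $t$ and bounded by a constant $M$. Expand it in powers of $t$. The powers below $t^l$ do not contribute to $F_l$, and $|t|\leq|s-4|$ when $-1\leq z\leq1$. The Cauchy estimates then give
\begin{equation}\label{bound}
|1-S_l(s)|\leq2M\sum_{j\geq l}\left(\frac{|s-4|}{3}\right)^j\leq4M|s-4|^l .
\end{equation}
The function $S_0$ is continuous at $s=4$. It is real below this point and has unit modulus above it, so $S_0(4)=\pm1$. We can therefore choose $0<\delta<1/100$ such that $|S_l|\geq1/2$ for all $l$ in the cut disc $|s-4|<\delta$.

Consider in this disc the functions
\begin{equation}\label{wl}
w_l(s)=\frac{2-S_l-S_l^{-1}}{4}=-\frac{(1-S_l)^2}{4S_l}.
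\end{equation}
Elastic unitarity gives $S_l(s-i0)=1/S_l(s+i0)$. Hence $w_l$ has no jump across the cut and is holomorphic in the whole disc. It equals $\mbox{Im}f_l\geq0$ for $4<s<4+\delta$, and Eq.~(\ref{bound}) gives $|w_l|\leq8M^2|s-4|^{2l}$.

Now define
\begin{equation}\label{w}
w(s,t)=\sum_{l\ {\rm even}}(2l+1)\,w_l(s)\,P_l\!\left(1+\frac{2t}{s-4}\right).
\end{equation}
The product $(s-4)^lP_l$ is a polynomial of degree $l$ in $s$ and $t$. Since $|P_l(z)|\leq(2|z|+1)^l$, its modulus does not exceed $(3|s-4|+4|t|)^l$. For $|s-4|<\delta$ and $|t|<20$, the $l$-th term of the series is thus bounded by
\[
8M^2(2l+1)\,[\delta(3\delta+80)]^l,\qquad \delta(3\delta+80)<1 .
\]
So $w$ is holomorphic in this bidisc. The $l$-th term vanishes at least as $(s-4)^l$, and therefore {\it every coefficient of the expansion of $w$ in powers of $s-4$ is a real polynomial in $t$}.

In the physical region $A=w/\beta$. Continuation in $t$ extends this equality to both sides of the $t$--cut:
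\begin{equation}\label{Aw}
A(s,t\pm i0)=\frac{w(s,t)}{\beta(s)},\qquad 4<s<4+\delta,\quad 4<t<20.
\end{equation}

For two amplitudes we use a common $\delta$ and write $w_\pm=w\pm\tilde w$. If $w_+\equiv0$, then positivity at $t=0$ makes all $w_l$ and $\tilde w_l$ vanish. So $w_-\not\equiv0$ implies $w_+\not\equiv0$, and in that case
\begin{equation}\label{pq}
w_-=(s-4)^n\left[p(t)+O(s-4)\right],\qquad w_+=(s-4)^{n'}\left[q(t)+O(s-4)\right]
\end{equation}
with integers $n,n'\geq0$ and nonzero real polynomials $p$ and $q$. The remainders are uniform for $|t|\leq16$.

\section{Overlap function at large impact parameters}\label{tail}
We need two standard formulas, both discussed in \cite{csz}. Let $Q_l$ be the Legendre function of the second kind. Write $F_l=(2\pi i)^{-1}\oint Q_lF\,dz$ and expand the contour to the ellipse with foci $\pm1$ passing through a point $Z$ on the cut. This gives the truncated Froissart--Gribov formula
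\begin{equation}\label{fg}
F_l(s)=\frac2\pi\int_{1+8/(s-4)}^{Z}Q_l(z)\,A(t,s+i0)\,dz+O\!\left(e^{-l\,{\rm arcosh}\,Z}\right)
\end{equation}
at fixed $s>4$. The imaginary part of $A(t,s+i0)$ is the double spectral function $\rho(s,t)=\rho(t,s)$.

The second formula is Mandelstam's form of elastic unitarity \cite{man}. We use it in the $t$--channel, at $4<t<16$. Put
\[
z=\cosh\xi=1+\frac{2s}{t-4},\qquad z_i=\cosh\xi_i=1+\frac{2s_i}{t-4},\qquad \cosh\xi_0=1+\frac{8}{t-4},
\]
and $z_\pm=\cosh(\xi_1\pm\xi_2)$. Then
\begin{equation}\label{mand}
\rho(s,t)=\frac{2\beta(t)}{\pi}\iint\frac{A(s_1,t+i0)\,A(s_2,t-i0)}{\sqrt{(z-z_+)(z-z_-)}}\,dz_1dz_2,
\end{equation}
where the integration region is $\xi_1,\xi_2>\xi_0$, $\xi_1+\xi_2<\xi$.

No bound at infinity is needed for Eq.~(\ref{mand}). Indeed, insert Eq.~(\ref{fg}) into $\mbox{Im}F_l(t)=\beta(t)|F_l(t)|^2$ and use the product formula
\[
Q_l(z_1)Q_l(z_2)=\int_{z_+}^\infty\frac{Q_l(z)\,dz}{\sqrt{(z-z_+)(z-z_-)}} .
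\]
The difference $r(z)$ of the two sides of Eq.~(\ref{mand}) then satisfies $\int^ZQ_l\,r\,dz=O(e^{-l\,{\rm arcosh}\,Z})$ for even $l$. Up to a constant factor, these integrals are the Legendre coefficients of the even Cauchy integral with jump $r$ on $(\cosh\xi_0,Z)$. Their decrease makes that Cauchy integral holomorphic inside the ellipse through $Z$. Hence $r=0$ for $z<Z$, and $Z$ is arbitrary.

Fix $s>64/3$, so that $\tau=\tau(s)<16$, and suppose that $w_-\not\equiv0$. The identity
\begin{equation}
\cosh\xi-\cosh2\xi_0=\frac{2(s-16)(t-\tau)}{(t-4)^2}
\end{equation}
shows that $\rho$ and $\tilde\rho$ vanish for $4<t<\tau$. It also shows that $\epsilon=\xi-2\xi_0$ has a simple zero with positive slope at $t=\tau$.

When $t$ is slightly above $\tau$, only $s_1,s_2<4+\delta$ contribute to Eq.~(\ref{mand}), and Eq.~(\ref{Aw}) applies. The kernel is symmetric in $s_1$ and $s_2$, so the difference of the two quadratic expressions factorizes:
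\begin{equation}\label{diff}
\rho-\tilde\rho=\frac{2\beta(t)}{\pi}\iint\frac{w_-(s_1,t)\,w_+(s_2,t)}{\beta(s_1)\beta(s_2)\sqrt{(z-z_+)(z-z_-)}}\,dz_1dz_2 .
\end{equation}
The substitution $\xi_i=\xi_0+\epsilon x_i$ turns the region into the triangle $x_1,x_2>0$, $x_1+x_2<1$. For $\epsilon\to0$ we have, with relative errors $O(\epsilon)$ uniform on the triangle,
\begin{gather*}
s_i-4\simeq\tfrac12(t-4)\sinh\xi_0\;\epsilon x_i,\qquad \beta(s_i)\simeq\tfrac12\sqrt{s_i-4},\qquad dz_i\simeq\sinh\xi_0\;\epsilon\,dx_i,\\
z-z_+\simeq\sinh2\xi_0\;\epsilon(1-x_1-x_2),\qquad z-z_-\simeq2\sinh^2\xi_0 .
\end{gather*}
After insertion of Eq.~(\ref{pq}), the remaining integral is
\[
\iint x_1^{n-1/2}x_2^{n'-1/2}(1-x_1-x_2)^{-1/2}dx_1dx_2,
\]
which is finite and positive. Consequently,
\begin{equation}\label{edge}
\rho(s,t)-\tilde\rho(s,t)=C_1(s)\,(t-\tau)^{n+n'+1/2}\left[p(\tau)q(\tau)+o(1)\right]
\end{equation}
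when $t\to\tau$ from above, with $C_1(s)>0$.

We return to the $s$--channel and take the imaginary part of Eq.~(\ref{fg}), with $Z$ slightly above $\cosh\zeta$. The asymptotic formula
\[
Q_l(\cosh x)=\sqrt{\frac{\pi}{2l\sinh x}}\;e^{-(l+1/2)x}\left[1+O(1/l)\right]
\]
is uniform on the integration interval. Laplace's method applied to Eq.~(\ref{edge}) gives
\begin{equation}\label{imf}
\mbox{Im}f_l-\mbox{Im}\tilde f_l=C(s)\,l^{-n-n'-2}e^{-l\zeta}\left[p(\tau)q(\tau)+o(1)\right],\qquad C(s)>0 .
\end{equation}

It remains to subtract the elastic terms in Eq.~(\ref{unit}). By Eq.~(\ref{fg}), both $|f_l|^2$ and $|\tilde f_l|^2$ are $O(e^{-2l\zeta_0})$, where $\cosh\zeta_0=1+8/(s-4)$. We have
\[
\cosh2\zeta_0=1+\frac{2}{s-4}\left(16+\frac{64}{s-4}\right)>\cosh\zeta,
\]
because $\tau<16$. The elastic terms are thus exponentially small compared with $e^{-l\zeta}$. This proves Eq.~(\ref{main}), with
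\begin{equation}
\nu=n+n'+2,\qquad P=pq,
\end{equation}
whenever $w\neq\tilde w$. Since $\tau(s)$ is strictly monotonic, $P(\tau(s))$ has finitely many zeros.

For $\tilde F=0$ and a finite nonzero scattering length one has $n=n'=1$. Then $\eta_l$ is proportional to $l^{-4}e^{-l\zeta}$ and to the fourth power of the scattering length, which is the known behavior \cite{dr,csz}.

\section{Real part of the amplitude}\label{real}
We now show that $w=\tilde w$ implies $F=\tilde F$. This statement is close to Martin's theorem \cite{mar}. A proof is included because it is needed under assumptions (A)--(C) and with data near threshold only.

By Eq.~(\ref{wl}), the equality $w_l=\tilde w_l$ means that $(S_l-\tilde S_l)(S_l\tilde S_l-1)=0$ near threshold. Both factors are holomorphic in the cut plane, which is connected. So for each $l$ one of the two identities
\begin{equation}\label{alt}
\tilde S_l\equiv S_l\qquad\mbox{or}\qquad S_l\tilde S_l\equiv1
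\end{equation}
holds there. In the second case, the inequalities $|S_l|\leq1$ and $|\tilde S_l|\leq1$ force $|S_l|=1$ and $\tilde S_l=S_l^*$ at all physical energies. This only reverses the sign of $\mbox{Re}f_l$. In both cases, therefore, $\mbox{Im}f_l=\mbox{Im}\tilde f_l$ for all $s>4$. It follows that $A=\tilde A$ in the physical region, and hence in the whole cut $t$--plane.

Put $\Delta=F-\tilde F$ and fix $0<t<4$. The function $\Delta$ has no jump across the $s$--cut and, by crossing, none across the $u$--cut. By (B) its singularities at the thresholds are removable, and it is a polynomial in $s$ of degree at most $N$. Thus $\partial_s^{N+1}\Delta=0$ on the real triangle $0<s,t,u<4$. The same holds throughout $D$, which is connected since it is star--shaped about $s=t=4/3$. Crossing gives $\partial_t^{N+1}\Delta=0$, so $\Delta$ is a polynomial in $s$ and $t$.

Let $d$ be its total degree. At fixed $z$ and $s\to\infty$, the ratio $\Delta/s^d$ tends to a nonzero polynomial in $z$, unless $\Delta\equiv0$. Some partial wave of $\Delta$ then behaves as $s^d$. Unitarity bounds these partial waves by $2/\beta$, so $\Delta$ is a real constant $c$.

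Suppose that $c\neq0$. Then $S_0-\tilde S_0=-2\kappa c$, and the second identity in Eq.~(\ref{alt}) must hold for $l=0$. On $0<s<4$ this gives
\begin{equation}
S_0=-\kappa c\pm\sqrt{1+\kappa^2c^2},\qquad \tilde S_0=\kappa c\pm\sqrt{1+\kappa^2c^2},
\end{equation}
with a common sign independent of $s$. When $s\to0$ we have $\kappa\to\infty$, and one of these two functions tends to zero. We may assume that it is $S_0$. Eq.~(\ref{kappa}) then yields
\begin{equation}\label{plus}
F_0(s)=\tfrac14\sqrt s+o(\sqrt s),\qquad s\to+0 .
\end{equation}

Crossing requires a different behavior. For $|s|\leq1/2$ and $1\leq t<4$, the function $\sqrt{4-t}\,F(s,t)$ is bounded and is holomorphic in $s$. Hence $F(s,t)=F(0,t)+O(s/\sqrt{4-t})$ for small $s$. The symmetry $t\leftrightarrow u$ now gives
\begin{align}
F_0(s)&=\frac{2}{4-s}\int_{(4-s)/2}^{4-s}F(s,t)\,dt\nonumber\\
&=\frac12\int_2^4F(0,t)\,dt-\frac12\int_{4-s}^4F(0,t)\,dt+O(s).\label{F0}
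\end{align}
Since $F(0,t)=F(t,0)$, condition (B) and Eq.~(\ref{kappa}) imply
\begin{equation}\label{gamma}
\gamma\equiv\lim_{t\to4-0}\sqrt{4-t}\,F(0,t)=\lim_{t\to4-0}\sqrt{4-t}\,F_0(t)=1-S_0(4)\geq0 .
\end{equation}
So Eq.~(\ref{F0}) becomes $F_0(s)=\mbox{const}-\gamma\sqrt s+o(\sqrt s)$, which contradicts Eq.~(\ref{plus}). Therefore $c=0$ and $F=\tilde F$.

Different amplitudes thus always have $w\neq\tilde w$, and Section~\ref{tail} applies to them. The theorem is proved.

\section{Account of isospin}\label{iso}
Pions with isospin are described by three amplitudes $F^I$, $I=0,1,2$. The full symmetry in (A) is replaced by $F^I(s,t)=(-1)^IF^I(s,u)$ and
\begin{equation}\label{X}
F^I(s,t)=\sum_JX_{IJ}F^J(t,s),\qquad
X=\begin{pmatrix}1/3&1&5/3\\1/3&1/2&-5/6\\1/3&-1/2&1/6\end{pmatrix},\qquad X^2=1 .
\end{equation}
The other assumptions are made for each $I$, and $l$ has the parity of $I$. The conclusion is the same as before.

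\medskip\noindent
{\it Two different sets of amplitudes can have the same three overlap functions at only finitely many energies $s>64/3$. This remains true if, for each $I$, one only requires $e^{l\zeta}(\eta^I_l-\tilde\eta^I_l)$ to decrease faster than every power of $l$.}

\medskip
Section~\ref{thr} gives three functions $w^I$ of parity $(-1)^I$ under $t\leftrightarrow u$. If all $w^I_-$ vanish, the argument of Section~\ref{real} shows that $F^I-\tilde F^I$ are constants $c^I$. Parity and Eq.~(\ref{X}) give $c^1=0$ and $c^2=2c^0/5$. The constant $c^0$ is excluded as before, with Eq.~(\ref{gamma}) replaced by
\[
\gamma=\tfrac13\left[1-S^0_0(4)\right]+\tfrac53\left[1-S^2_0(4)\right]\geq0 .
\]
The amplitude with $I=1$ does not contribute to $\gamma$ because it is odd. So for different sets of amplitudes, not all $w^I_-$ vanish.

Eqs.~(\ref{mand}) and (\ref{diff}) hold for each $t$--channel isospin $J$, with $\rho$ and $w_\pm$ replaced by
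\[
\sum_IX_{JI}\rho^I\qquad\mbox{and}\qquad v^J_\pm=\sum_IX_{JI}w^I_\pm .
\]
We claim that $v^J_-v^J_+\not\equiv0$ for $J=0$ or $J=2$. The even and odd parts of $v^0$ are $(w^0+5w^2)/3$ and $w^1$. Those of $v^2$ are $(2w^0+w^2)/6$ and $-w^1/2$. By positivity at $t=0$, either of the identities $v^0_+\equiv0$, $v^2_+\equiv0$ would make all $w^I$ and $\tilde w^I$ vanish. Hence neither holds. If both products vanished, holomorphy would then give $v^0_-\equiv v^2_-\equiv0$, that is,
\[
w^1_-=w^0_-+5w^2_-=2w^0_-+w^2_-=0 .
\]
All $w^I_-$ would vanish, so the claim is proved.

For each $J$ with $v^J_-v^J_+\not\equiv0$, Section~\ref{tail} provides an exponent $\nu_J$, a polynomial $P_J\not\equiv0$ and a factor $C_J(s)>0$. The other values of $J$ do not contribute to $\rho^I-\tilde\rho^I$ near $t=\tau$. With $\nu=\min\nu_J$ we obtain
\begin{equation}
\eta^I_l-\tilde\eta^I_l=l^{-\nu}e^{-l\zeta}\Big[\sum_{J:\ \nu_J=\nu}X_{IJ}\,C_J(s)\,P_J(\tau(s))+o(1)\Big].
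\end{equation}
The matrix $X$ is invertible. The three sums can therefore vanish together only at a common zero of the functions $P_J(\tau(s))$ which enter them, and there are finitely many such energies.

\section*{Conclusion}
The invariance under $S\to-S$ holds at each separate point $(s,b)$, but it does not extend to a symmetry of amplitudes obeying (A)--(C). Neither does any other transformation (\ref{phase}), the CDD factors included. Every change of the amplitude changes the overlap function at a finite order in $1/l$, at all but finitely many energies above $64m^2/3$.

At high energies $l\zeta\simeq2mb$, so the relevant part of $h_{inel}$ is its two--pion tail. It was noted in \cite{tt} that the symmetry is not expected at large impact parameters. Crossing carries this restriction to the center, since the tail fixes $S_0(s)$ at all energies. The reflective mode is not excluded by the theorem. Its presence or absence is determined by the overlap function.

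The result assumes Mandelstam analyticity, which goes beyond what has been derived from field theory. It concerns the lightest particles and is not claimed for $pp$ scattering, where crossed--channel unitarity involves other amplitudes. It is a uniqueness statement and gives no error estimate for approximate data. Whether finitely many energies, or energies in the range $16m^2<s\leq64m^2/3$, can suffice remains open.

\end{document}
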